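\documentclass[10pt]{article}
\usepackage{amsfonts,amsmath,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Adjoint orbits of real semi-simple Lie groups and their algebraic symplectic models}
\author{Claude}
\date{Autonomous unpublished manuscript}
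\maketitle
\tableofcontents

\section{Introduction}

Let $G$ be a connected real semi-simple Lie group with finite centre, $K$ a maximal compact subgroup and $\fg=\fk\oplus\fs$ the Cartan decomposition. The goal of this paper is to determine every adjoint orbit of $G$, with its Kirillov--Kostant--Souriau (KKS) form, as a Hamiltonian $K$-manifold.

The starting point is a theorem of Gasparim, Grama and San Martin \cite[Theorem 2.1]{GGS}: the orbit of a hyperbolic element $H\in\fs$ is $K$-equivariantly symplectomorphic to the cotangent bundle of the flag manifold $\mathbb{F}_H=\Ad(K)H$. Other proofs are due to Azad, van den Ban and Biswas \cite{ABB} and to Mart\'{\i}nez Torres \cite{MT}, who also reviews the description of the semi-simple orbits of complex groups as twisted cotangent bundles. For elliptic elements, McDuff \cite{McD} showed that a Hermitian symmetric space of noncompact type is a symplectic vector space. Deltour \cite{Del} extended this to the holomorphic elliptic orbits of groups of Hermitian type, which are products of a flag of $K$ with a vector space.

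Here we make no hypothesis on the group or on the element. To be precise, write the element as $E+H+N$, with commuting elliptic, hyperbolic and nilpotent parts. We attach to it an explicit smooth algebraic subvariety $X$ of $\Ad(K)E\times\fs_\CC$. This product carries the sum of the KKS form of the compact orbit and the \emph{flat} K\"ahler form of $\fs_\CC$. We prove that $\Ad(G)(E+H+N)$ is $K$-equivariantly symplectomorphic to $X$ (Theorem \ref{main}). A second form of the result, fibred over $\mathbb{F}_H$, reduces to the theorem of \cite{GGS} when $E=N=0$ (Theorem \ref{fibred}).

For nilpotent elements the theorem makes the Kostant--Sekiguchi correspondence \cite{Sek} symplectic: a real nilpotent orbit is symplectomorphic to the corresponding $K_\CC$-orbit in $\fs_\CC$, with the form induced by the ambient Hermitian space. In connection with a conjecture of Vogan, Vergne \cite{Ve2} proved for complex groups that the two Liouville measures have the same image in $\fk$. We obtain an isomorphism of the Hamiltonian manifolds themselves.

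The underlying equivariant \emph{diffeomorphisms} are known. They were obtained from Nahm's equations by Vergne \cite{Ve1} for nilpotent orbits, following Kronheimer \cite{Kr2}, and by Biquard \cite{Bi2} for all orbits (see also Bielawski \cite{Bie}). They carry the KKS form to the K\"ahler form of an $L^2$ metric, which in general is neither explicit nor induced by the ambient space. Our contribution is to replace that form by the elementary one. We know of no earlier result of this kind for general elliptic, nilpotent or mixed orbits.

When $N\neq0$ the orbit is not closed and its moment map is not proper, so the completeness arguments used in \cite{McD,Del} to integrate Moser's vector field are not available. We write down a potential for the KKS form and show that it grows linearly, uniformly up to the boundary of the orbit (Section \ref{secpot}). Then we prove that any potential with this growth defines the same symplectic manifold as the flat one (Section \ref{secflat}).

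\section{Adjoint orbits and bundles over flags of $K$}

We may assume that $G$ is the adjoint group. Compact factors are allowed, and a complex algebra is regarded as a real one. The notation is as follows.

\begin{enumerate}
\item $\theta$ is the Cartan involution and $\langle\cdot,\cdot\rangle$ the Cartan--Killing form. The inner product $(\xi,\zeta)=-\langle\xi,\theta\zeta\rangle$ is extended to a real inner product on $\fg_\CC=\fg\oplus i\fg$, as an orthogonal sum. $K_\CC$ is the connected group of inner automorphisms of $\fg_\CC$ with Lie algebra $\fk_\CC$.

\item The KKS form of an adjoint orbit $\OO$ is $\omega_x([\xi,x],[\zeta,x])=\langle x,[\xi,\zeta]\rangle$. A moment map $\mu$ for $K$ satisfies $\omega(\widetilde\xi,\cdot)=d\langle\mu,\xi\rangle$, where $\widetilde\xi$ is the vector field induced by $\xi\in\fk$. On $\OO$ we take the projection $x\mapsto x_\fk$.

\item By the Jordan decomposition and the existence of Cayley triples \cite[Chapter 9]{CM}, $\OO$ contains an element $E+H+N$ where $E\in\fk$, $H\in\fs$ and $N$ commute, and $[[\theta N,N],N]=2N$. Put
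\[
a_0=\tfrac12(N+\theta N),\quad b_0=\tfrac12(N-\theta N),\quad c_0=\tfrac12[N,\theta N],
\]
and $e=b_0+ic_0\in\fs_\CC$, $h=-2ia_0$. If $N\ne0$ then $(h,e,\bar e)$ is an $\mathfrak{sl}(2)$-triple commuting with $E$ and $H$. The element $e$ is the Kostant--Sekiguchi transform of $N$.

\item $Y=\Ad(K)E$. For $y\in Y$, $\fq_y$ (respectively $\fn_y$) is the sum of the eigenspaces of $\ad(iy)$ in $\fg_\CC$ with eigenvalues $\le0$ (respectively $<0$). Let $Z$ be the centralizer of $E$ in $K_\CC$, which is connected, and $Q=Z\exp(\fn_E\cap\fk_\CC)$. Then $Y=K_\CC/Q$ is a complex flag manifold, with complex structure $J$. The restriction $\omega_Y$ of the KKS form is K\"ahler. For $\xi\in\fk$ and $w\in T_yY$,
\begin{equation}\label{flag}
\omega_Y([\xi,y],w)=-(\xi,w),\qquad (i\xi)\cdot y=J[\xi,y],
\end{equation}
where the dot denotes the action of $K_\CC$ and of $\fk_\CC$ on $Y$.

\item Elements of $\fs_\CC$ are written $v=b+ic$, and $\omega_0(v_1,v_2)=(iv_1,v_2)$ is the flat K\"ahler form. On a manifold with complex structure $I$ we put $d^cf=-df\circ I$, so that $\omega_0=dd^c(|v|^2/4)$.
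\end{enumerate}

The model of $\OO$ is
\begin{equation}\label{model}
X=K\cdot(\{E\}\times S)\subset Y\times\fs_\CC,\qquad S=\Ad(Z)(H+e)+(\fn_E\cap\fs_\CC).
\end{equation}
Since $S$ is $Q$-invariant, $X=K_\CC\times_QS$ is a smooth, connected, locally closed and $K_\CC$-invariant subvariety. Let $\Omega$ be the restriction of $\omega_Y+\omega_0$ to $X$. It has the moment map $\mu(y,b+ic)=y+[b,c]$.

\begin{theorem}\label{main}
For every adjoint orbit $\OO=\Ad(G)(E+H+N)$ there is a diffeomorphism $\iota\colon\OO\to X$ such that
\begin{enumerate}
\item $\iota$ is $K$-equivariant;
\item $\iota^*\Omega$ is the KKS form of $\OO$;
\item $\mu(\iota(x))=x_\fk$ for all $x\in\OO$.
\end{enumerate}
\end{theorem}

The map $\iota$ is built in two steps. Section \ref{secnahm} gives a diffeomorphism $F\colon\OO\to X$ which turns $\omega$ into a K\"ahler form. Sections \ref{secpot} and \ref{secflat} give a diffeomorphism of $X$ taking that form to $\Omega$. Unlike the model, the map $\iota$ is not given by a closed formula.

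\begin{example}
If $H=N=0$ then $X=\{(y,v):v\in\fn_y\cap\fs_\CC\}$ is a vector bundle over $Y$. For a holomorphic orbit $\fn_E\cap\fs_\CC$ is $K$-invariant, so $X$ is a product and we recover Deltour's theorem. For the other elliptic orbits the fibre may move inside $\fs_\CC$.
\end{example}

\begin{example}
If $E=0$ then $X=\Ad(K_\CC)(H+e)$, with the restriction of the flat form. Take $\fg=\mathfrak{sl}(n,\mathbb{R})$, with $n$ odd so that similarity classes are connected. The real matrices with a given traceless Jordan form with real eigenvalues are then $\mathrm{SO}(n)$-equivariantly symplectomorphic to the complex symmetric matrices with that Jordan form.
\end{example}

We shall need the equality
\begin{equation}\label{dim}
\dim_{\mathbb{R}}X=\dim\OO .
\end{equation}
To see it, let $\fz_E$ be the centralizer of $E$ in $\fg_\CC$. The elements $H+e$ and $H+N$ lie in the same complex adjoint orbit of $\fz_E$, of complex dimension $d$, say. Then $\dim\OO=2\dim_\CC\fn_E+d$. By Kostant--Rallis \cite{KR} the orbit $\Ad(Z)(H+e)$ has complex dimension $d/2$, so $\dim_\CC X=\dim_\CC\fn_E+d/2$.

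\section{Embedding of $\OO$ into $Y\times\fs_\CC$}\label{secnahm}

The diffeomorphism of this section is in substance the one of \cite{Ve1,Bi2}. We derive it from the published theory of complex orbits, because we need its precise form and some uniform estimates.

\subsection{Nahm's equations}

Let $\fu=\fk\oplus i\fs$, with adjoint group $U$. Nahm's equations for $T\colon[0,\infty)\to\fu^3$ are $T_i'=[T_j,T_k]$, with $(i,j,k)$ cyclic. Fix a solution $T_i^0=\tau_i+\sigma_i/(1+t)$ where $\tau_3=0$ and the $\tau_i$ commute with each other and with the $\sigma_j$.

We quote the following theorem of Biquard \cite{Bi1} and Kovalev \cite{Kov}, which extends results of Kronheimer \cite{Kr1,Kr2}. The analytic setting is also reviewed in \cite{DKR}. We write the moduli space in the gauge $T_0=0$. The usual condition on centralizers holds because $\tau_3=0$.

\begin{theorem}[Kronheimer, Biquard, Kovalev]\label{BK}
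For small $\varepsilon\in(0,1/2)$ the set $M$ of solutions with $T=\Ad(u)T^0+O(t^{-1-\varepsilon})$ for some $u\in U$ is a hyperk\"ahler manifold, with the following properties.
\begin{enumerate}
\item $T\mapsto T_1(0)+iT_2(0)$ is a diffeomorphism onto the complex adjoint orbit of $T_1^0(0)+iT_2^0(0)$. The inclusion of $M$ in the Banach space of bounded continuous paths is smooth.

\item A tangent vector $\dot T$ has a unique horizontal representative $\delta=(\delta_0,\dots,\delta_3)$, defined by
\[
\dot T_i=\delta_i+[\eta,T_i],\quad \delta_0=-\eta',\quad\eta(0)=0,\quad \delta_0'=\sum_{i=1}^3[T_i,\delta_i],
\]
and $\delta=O(t^{-1-\varepsilon})$. All the $O$-estimates are locally uniform on $M$.

\item One of the complex structures is $I\delta=(-\delta_1,\delta_0,-\delta_3,\delta_2)$. Its K\"ahler form $\int_0^\infty(I\delta,\tilde\delta)\,dt$ corresponds to the real part of the complex KKS form.
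\end{enumerate}
\end{theorem}

Put $T=(a,-ib,-ic)$ with $a\in\fk$ and $b,c\in\fs$. The equations become
\begin{equation}\label{nahm}
a'=[c,b],\qquad b'=[c,a],\qquad c'=[a,b].
\end{equation}
They imply $(a+b)'=[c,a+b]$ and $v'=[ia,v]$, where $v=b+ic$. We apply the theorem to the solution $(E,H,0)+(a_0,b_0,c_0)/(1+t)$.

The involution $T\mapsto(\theta T_1,-\theta T_2,-\theta T_3)$ of $M$ corresponds to the conjugation of $\fg_\CC$ with respect to $\fg$. Hence each $x\in\OO$ determines a solution of (\ref{nahm}) with $a(0)+b(0)=x$, which we call \emph{the solution of $x$}. Its asymptotic data lie in the fixed set of the involution on $\Ad(U)(\tau,\sigma)$. The components of this fixed set are $K$-orbits and $\OO$ is connected. So, for some $k\in K$,
\begin{equation}\label{asym}
(a,v)=\Ad(k)\Bigl(E+\frac{a_0}{1+t},\,H+\frac{e}{1+t}\Bigr)+O(t^{-1-\varepsilon}).
\end{equation}

By uniqueness of the horizontal representative, vectors tangent to $\OO$ correspond to the horizontal quadruples $\delta=(\delta_0,\delta a,\delta b,\delta c)$ with values in $\fk^2\times\fs^2$. For these, $\eta$ is $\fk$-valued and bounded. The structure $I$ preserves this space and multiplies both $\delta_0+i\delta a$ and $\delta b+i\delta c$ by $i$. Thus $(\OO,I,\omega)$ is K\"ahler.

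The next lemma is Donaldson's convexity argument \cite{Don}.

\begin{lemma}\label{convex}
Let $(a_j,b_j,c_j)$, $j=1,2$, solve (\ref{nahm}) on $[0,\infty)$. They coincide in each of the following cases.
\begin{enumerate}
\item $a_1(0)+b_1(0)=a_2(0)+b_2(0)$ and $c_1,c_2\to0$.
\item $v_1(0)=v_2(0)$ and the distance from $\gamma_1^{-1}K$ to $\gamma_2^{-1}K$ in $K_\CC/K$ is $o(t)$, where $\gamma_j'=ia_j\gamma_j$ and $\gamma_j(0)=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $(\Gamma,p,w)$ be $(G,c,a+b)$ in the first case and $(K_\CC,ia,v)$ in the second. Solve $\gamma'=p\gamma$, $\gamma(0)=1$, so that $w(t)=\Ad(\gamma(t))w(0)$. By (\ref{nahm}),
\begin{equation}\label{newton}
(p',\xi)=\tfrac12([\xi,w],w)
\end{equation}
for $\xi$ in $\fs$, respectively $i\fk$. This says that the acceleration of the curve $\gamma^{-1}K$ in $\Gamma/K$ is the gradient of the function $gK\mapsto\frac14|\Ad(g^{-1})w(0)|^2$.

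That function is convex and $\Gamma/K$ has nonpositive curvature. By the second variation formula, the distance between two such curves is convex in $t$. It vanishes at $0$ and is $o(t)$ in both cases, so it vanishes identically. Thus $\gamma_2=k\gamma_1$ with $k(t)\in K$, and $p_2=k'k^{-1}+\Ad(k)p_1$. The $\fk$-component of this equality gives $k\equiv1$.
\end{proof}

\subsection{The map $F$}

\begin{lemma}\label{normal}
Let $(a,v)$ be the solution of $x\in\OO$, with $k$ as in (\ref{asym}). Put $m(t)=\exp(itE-\frac12\log(1+t)h)$. There is a path $g$ in $K_\CC$ converging to $k$ such that $(gm)'=ia\,gm$ and $\Ad(g(0))^{-1}v(0)\in S$.
\end{lemma}

\begin{proof}
We may take $k=1$. Put $\alpha^0=m'm^{-1}=iE-h/(2+2t)$. For $g=\exp\xi$ the equation reads
\[
\xi'-[\alpha^0,\xi]=\frac{\ad\xi}{\exp(\ad\xi)-1}\,(ia-\alpha^0),
\]
and $ia-\alpha^0=O(t^{-1-\varepsilon})$. Decompose $\fg_\CC$ into joint eigenspaces of $\ad(iE)$ and $\ad h$, with eigenvalues $(\lambda,j)\in\mathbb{R}\times\mathbb{Z}$. As in Levinson's theorem, invert $d/dt-\ad\alpha^0$ on $[t_0,\infty)$ by integrating from $t_0$ if $\lambda<0$ or $\lambda=0<j$, and from $\infty$ otherwise. Since $\varepsilon<1/2$, this inverse is bounded from the norm $\sup t^{1+\varepsilon}|\cdot|$ to the norm $\sup t^{\varepsilon}|\cdot|$, uniformly for large $t_0$. The contraction principle gives a solution $g=1+O(t^{-\varepsilon})$, which extends to $[0,\infty)$ because the equation for $g$ is linear.

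Let $\fr$ be the nilpotent subalgebra formed by the eigenspaces with $\lambda<0$ or $\lambda=0<j$. The path $w=\Ad(g^{-1})v$ equals $\Ad(m(t))w(0)$ and tends to $H$. Hence $w(0)\in H+(\fr\cap\fs_\CC)$. The operator $\ad H$ is semi-simple, preserves $\fr$ and interchanges $\fk_\CC$ and $\fs_\CC$. By induction along the central series of $\fr$ we find $n\in\exp(\fr\cap\fk_\CC)$ such that $\Ad(n)w(0)$ commutes with $H$. We replace $g$ by $gmn^{-1}m^{-1}$, which is again a solution of the form $1+O(t^{-\varepsilon})$. Now $[H,w(t)]=0$.

For large $t$ write $g=\exp(\zeta)z$, where $z=1+O(t^{-\varepsilon})$ centralizes $H$, and $\zeta\to0$ lies in $\fk_\CC\cap\operatorname{im}\ad H$. The component of $v=\Ad(g)w$ in $\operatorname{im}\ad H$ is $[\zeta,H]+o(|\zeta|)$. So (\ref{asym}) gives $\zeta=O(t^{-1-\varepsilon})$, and then
\[
w(t)=H+\frac{e}{1+t}+O(t^{-1-\varepsilon}).
\]
Let $\fl_j$ be the $j$-eigenspace of $\ad h$ in the centralizer of $E$ and $H$ in $\fg_\CC$. Since $m(t)$ acts on $\fl_j$ by $(1+t)^{-j/2}$, we conclude that
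\[
w(0)\in H+e+(\fl_{\ge3}\cap\fs_\CC)+(\fn_E\cap\fs_\CC).
\]
Finally, $\ad e$ maps $\fl_j\cap\fk_\CC$ onto $\fl_{j+2}\cap\fs_\CC$ for $j\ge1$. Hence $H+e+(\fl_{\ge3}\cap\fs_\CC)$ is one orbit of $\exp(\fl_{\ge1}\cap\fk_\CC)\subset Z$, and $w(0)\in S$.
\end{proof}

The curve $q(t)=g(t)\cdot E$ in $Y$ satisfies
\begin{equation}\label{q}
q'=(ia)\cdot q=J[a,q],\qquad \lim_{t\to\infty}q(t)=\lim_{t\to\infty}a(t).
\end{equation}
Moreover $(q(t),v(t))\in X$ for all $t$, since $X$ is $K_\CC$-invariant. We define
\[
F\colon\OO\to X,\qquad F(x)=(q(0),v(0)).
\]

\begin{lemma}\label{holo}
The curve $q$ is the only solution of (\ref{q}), and it depends smoothly on $x$. Let $\dot q$ be its derivative along a tangent vector with horizontal representative $\delta$, and put $\delta q=\dot q-[\eta,q]$. Then $\delta q(t)$ is complex linear in $\delta$ and tends to $0$ as $t\to\infty$. In particular $F$ is $K$-equivariant and holomorphic.
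\end{lemma}

\begin{proof}
Let $y=\lim a$. The vector field $iy$ on $Y$ vanishes at $y$, and its linearization on $T_yY=\fk_\CC/(\fq_y\cap\fk_\CC)$ is positive definite. Hence there are a coordinate ball around $y$ and $\lambda>0$ such that
\[
(\alpha\cdot z_1-\alpha\cdot z_2,\,z_1-z_2)\ge\lambda|z_1-z_2|^2
\]
on the ball, for all $\alpha\in\fk_\CC$ near $iy$. So two trajectories which remain in the ball for large $t$ coincide. This holds for the solution of $x$ and for those of nearby points.

The same inequality applies to the linearization of $q'=(ia)\cdot q$. With an inhomogeneous term $\beta(t)\cdot q(t)$, where $\beta$ is a bounded path in $\fk_\CC$, the linearized equation has exactly one bounded solution, obtained by integrating from $\infty$. This solution is complex linear in $\beta$, and tends to $0$ if $\beta$ does. The implicit function theorem in the space of bounded paths now gives smooth dependence, and $\dot q$ is the solution for $\beta=i\dot a$.

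The bounded field $[\eta,q]$ is the solution for $\beta=\eta'+[\eta,ia]$. Subtracting, $\delta q$ is the solution for $\beta=\delta_0+i\delta a$, which proves the claims on $\delta q$. As $\eta(0)=0$, we get $dF(\delta)=(\delta q(0),\delta b(0)+i\delta c(0))$.
\end{proof}

\subsection{Uniform estimates}

The equations (\ref{nahm}) are the gradient flow of $\Phi=(c,[a,b])$, and each of $|a|^2$, $|b|^2$, $|c|^2$ has derivative $2\Phi$. So the solution of $x\in\OO$ satisfies
\begin{equation}\label{cons}
|a|^2-|E|^2=|b|^2-|H|^2=|c|^2,\qquad |v|^2=|H|^2+2|c|^2 .
\end{equation}

\begin{lemma}\label{est}
The function $|c(t)|$ is nonincreasing. There is a constant $C$, independent of $x\in\OO$, such that for $t>0$
\[
|a(t)-q(t)|\le|c(t)|\le C/t .
\]
\end{lemma}

\begin{proof}
By (\ref{newton}), $(a',q)=\frac12([iq,v],v)$, which is $\le0$ since $v\in\fq_q$. By (\ref{flag}), $(a,q')=-\omega_Y([a,q],J[a,q])\le0$. Thus $(a,q)$ decreases to $|E|^2$, and $|a-q|^2\le|a|^2-|E|^2=|c|^2$.

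Next we prove the \L ojasiewicz inequality $|\Phi|\le C|\nabla\Phi|^{3/2}$ on $\fk\times\fs^2$. Up to sign, $\Phi=\tr(A_1[A_2,A_3])$ for the skew-Hermitian operators $A_i=\ad T_i$. Let $s^2$ be the largest Hilbert--Schmidt norm of the three commutators; we may assume $s>0$. Split the spectrum of $A_1$ into clusters at the gaps longer than $s$. Write $A=A^d+A^o$ for the resulting block diagonal and off-diagonal parts. Then $A_2^o$ and $A_3^o$ have norm at most $s$, and
\[
[A_2^d,A_3^d]=[A_2,A_3]^d-[A_2^o,A_3^o]^d=O(s^2).
\]
Also $A_1=D+R$, with $D$ scalar on each block and $R=O(s)$. Hence
\[
\tr(A_1[A_2,A_3])=\tr(R[A_2^d,A_3^d])+\tr([A_1,A_2]^oA_3^o)=O(s^3),
\]
with constants depending only on $\dim\fg$.

Now $r=|c|^2$ tends to $0$ and satisfies $r'=2\Phi$ and $r''=2|\nabla\Phi|^2$. Therefore $p=-r'$ is nonnegative and $p'\le-C^{-1}p^{4/3}$. Integrating twice, and enlarging $C$, we get $p\le Ct^{-3}$ and $r\le Ct^{-2}$.
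\end{proof}

\begin{proposition}\label{biholo}
$F\colon(\OO,I)\to X$ is a biholomorphism.
\end{proposition}

\begin{proof}
Suppose $F(x_1)=F(x_2)$, and let $g_1,g_2$ be given by Lemma \ref{normal}. Then $p=g_2(0)^{-1}g_1(0)\in Q$. In the notation of Lemma \ref{convex} we have $\gamma_j=g_jmg_j(0)^{-1}$, so
\[
\gamma_2\gamma_1^{-1}=g_2\,(mpm^{-1})\,g_1^{-1}.
\]
Since $\exp(itE)\,p\exp(-itE)$ converges, the distance in that lemma is $O(\log t)$. Hence $x_1=x_2$. By (\ref{dim}) the injective holomorphic map $F$ is a biholomorphism onto an open subset of $X$. As $X$ is connected, it remains to prove that this subset is closed.

Let $F(x_n)\to(y,w)\in X$. By (\ref{cons}) and Lemma \ref{est} the solutions of the $x_n$ are uniformly bounded. A subsequence converges locally uniformly to a solution $(a,b,c)$ on $[0,\infty)$, and the curves $q_n$ converge to the trajectory $q$ of $ia$ starting at $y$. The inequalities $|a-q|\le|c|\le C/t$ pass to the limit.

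By Lemma \ref{convex}(1), $(a,b,c)$ is the solution of $x=\lim x_n$, regarded as a point of its own orbit $\OO_1$. Since $\lim a\in Y$, we can take $E$ as the elliptic part for $\OO_1$. Since $q$ satisfies (\ref{q}), the point $(y,w)$ belongs to the model $X_1$ of $\OO_1$. By (\ref{model}), two models with the same $E$ are equal or disjoint. So $X_1=X$ and $\dim\OO_1=\dim\OO$. The orbits in $\overline{\OO}\setminus\OO$ have smaller dimension, hence $x\in\OO$ and $F(x)=(y,w)$.
\end{proof}

\section{A potential for the KKS form}\label{secpot}

From now on we identify $\OO$ with $X$ by $F$, and we write $\omega_Y$ also for its pullback to $X$. By a \emph{potential} we mean a smooth $K$-invariant function $\varphi$ on $X$ such that $\omega_\varphi=\omega_Y+dd^c\varphi$ is K\"ahler. This form has the moment map $\mu_\varphi$ given by
\[
\langle\mu_\varphi,\xi\rangle=\langle y,\xi\rangle-d^c\varphi(\widetilde\xi),\qquad\xi\in\fk .
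\]
The potential $\rho_0=|v|^2/4$ gives $\Omega$ and $\mu$. For the KKS form we define
\begin{equation}\label{rho}
\rho_1(x)=\frac12\int_0^\infty\bigl(|a-q|^2+|c|^2\bigr)\,dt .
\end{equation}
When $E=0$ this is the usual potential of a space of solutions of Nahm's equations (compare \cite[Section 1.4]{Bie}). The curve $q$ accounts for the term $\omega_Y$.

\begin{proposition}\label{pot}
The function $\rho_1$ is a potential, and
\begin{enumerate}
\item $\omega_{\rho_1}=\omega$;
\item $\mu_{\rho_1}(x)=x_\fk$;
\item there is $C>0$ with $C^{-1}|v|-C\le\rho_1(y,v)\le C(1+|v|)$ on all of $X$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\rho^L$ be the integral (\ref{rho}) taken over $[0,L]$. It is smooth and invariant, and $\rho^L\to\rho_1$ uniformly by Lemma \ref{est}. The integrand is invariant under conjugation by $K$, so we may differentiate it using horizontal representatives. By Lemma \ref{holo}, and since $q$ is orthogonal to $T_qY$,
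\[
d^c\rho^L(\delta)=\int_0^L\bigl\{-(a-q,\delta_0)+(a,J\delta q)-(c,\delta b)\bigr\}\,dt .
\]
We have $\delta_0=-\eta'$. By (\ref{flag}), (\ref{nahm}) and (\ref{q}),
\[
(a,J\delta q)=\omega_Y(q',\delta q)=\omega_Y(q',\dot q)-(\eta,q'),\qquad (c,\delta b)=(c,\dot b)-(\eta,a').
\]
The terms containing $\eta$ add up to the derivative of $(a-q,\eta)$. Therefore
\begin{equation}\label{dc}
d^c\rho^L(\delta)=\beta_L(\delta)+\int_0^L\bigl\{\omega_Y(q',\dot q)-(c,\dot b)\bigr\}\,dt ,
\end{equation}
where the $1$-form $\beta_L=(a-q,\eta)|_{t=L}$ tends to $0$ locally uniformly. Denote by $q_t$ and $v_t$ the maps $x\mapsto q(t)$ and $x\mapsto v(t)$. By the homotopy formula,
\begin{equation}\label{ddc}
dd^c\rho^L-d\beta_L=q_L^*\omega_Y-q_0^*\omega_Y+\int_0^Lv_t^*\omega_0\,dt .
\end{equation}

We evaluate the right hand side on two tangent vectors, with data $(\delta,\eta)$ and $(\tilde\delta,\tilde\eta)$. Since $\delta q$ and $\tilde\delta q$ tend to $0$, the first term is
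\begin{equation}\label{lim1}
\langle q,[\eta,\tilde\eta]\rangle|_{t=L}+o(1).
\end{equation}
For the last term consider the skew form $W_L(\zeta,\tilde\zeta)=\int_0^L(I\zeta,\tilde\zeta)\,dt$ on quadruples $\zeta=(\zeta_0,\zeta_a,\zeta_b,\zeta_c)$. Put $D\eta=(\eta',[\eta,a],[\eta,b],[\eta,c])$. Then $\delta+D\eta=(0,\dot a,\dot b,\dot c)$, so the last term is $W_L(\delta+D\eta,\tilde\delta+D\tilde\eta)$.

Each of $\delta,\tilde\delta,D\tilde\eta$ solves the linearized equation $\zeta_a'=[\zeta_0,a]+[\zeta_c,b]+[c,\zeta_b]$. For such $\zeta$,
\[
W_L(D\eta,\zeta)=\int_0^L\{(\eta',\zeta_a)+(\eta,\zeta_a')\}\,dt=(\eta,\zeta_a)|_{t=L}.
\]
Hence the mixed terms tend to $0$. By Theorem \ref{BK}(3) the last term of (\ref{ddc}) is
\begin{equation}\label{lim2}
\omega(\delta,\tilde\delta)-\langle a,[\eta,\tilde\eta]\rangle|_{t=L}+o(1).
\end{equation}

As $a-q\to0$, the boundary terms in (\ref{lim1}) and (\ref{lim2}) cancel in the limit. All terms are locally bounded, uniformly in $L$. So $dd^c\rho_1=\omega-\omega_Y$ in the sense of currents. By elliptic regularity $\rho_1$ is smooth, which proves (1).

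Now evaluate (\ref{dc}) on $\widetilde\xi$, for which $\dot q=[\xi,q]$ and $\dot b=[\xi,b]$. The integrand is $\langle\xi,a'-q'\rangle$. In the limit $d^c\rho_1(\widetilde\xi)=\langle\xi,q(0)-a(0)\rangle$. Thus $\mu_{\rho_1}=a(0)=x_\fk$, which is (2).

For (3) let $r=|c|^2$. By Lemma \ref{est},
\[
\frac12\int_0^\infty r\,dt\le\rho_1\le\int_0^\infty r\,dt\le\int_0^\infty\min\{r(0),C^2t^{-2}\}\,dt=2C\sqrt{r(0)} .
\]
On the other hand $|r'|=2|\Phi|\le C_1(1+r)^{3/2}$ by (\ref{cons}), so $(1+r)^{-1/2}$ is uniformly Lipschitz. Put $s=(1+r(0))^{-1/2}\le1$. On $[0,s]$ we then have $1+r\ge C_2^{-1}s^{-2}$, whence $\int_0^sr\,dt\ge C_2^{-1}s^{-1}-1$. The constants do not depend on $x$, and $|v(0)|^2=|H|^2+2r(0)$. This proves (3).
\end{proof}

\section{Isomorphism with $(X,\Omega)$}\label{secflat}

We have no control of the derivatives of $\rho_1$ near $\partial X=\overline X\setminus X$, so we do not apply Moser's method to the segment from $\rho_0$ to $\rho_1$. Instead we build a third potential which agrees with each of them, up to constants, on infinitely many shells. This adapts the idea behind the theorem of Eliashberg and Gromov on the uniqueness of the symplectic structure of a Stein manifold \cite{EG}. Here we must also deal with the ends of $X$ along $\partial X$, where the potentials remain bounded.

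\subsection{Gluing of potentials}

\begin{lemma}\label{psi}
There is a smooth $K$-invariant function $\psi$ on $X$ such that $\omega_Y+dd^c\psi\ge0$, $\psi\le C\log(2+|v|)$, and $\psi\to-\infty$ at every point of $\partial X$.
\end{lemma}

\begin{proof}
The set $\partial X$ is a closed $K$-invariant algebraic subset of $Y\times\fs_\CC$. Let $\mathcal L$ be the pullback of the anticanonical bundle of $Y$, with an invariant metric coming from $Y$. It is ample, so $\partial X$ is the common zero set of finitely many sections of some power of $\mathcal L$, polynomial in $v$. Their $K$-translates span a finite dimensional space. Let $(s_j)$ be a basis of this space, orthonormal for an invariant Hermitian product. Then $dd^c\log\sum|s_j|^2\ge-C\omega_Y$, and we take for $\psi$ a small positive multiple of $\log\sum|s_j|^2$.
\end{proof}

\begin{lemma}\label{glue}
Let $A\subset X$ be compact and $j\in\{0,1\}$. There is a potential which equals $\rho_j$ on $A$ and differs from $\rho_{1-j}$ by a constant outside a compact set.
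\end{lemma}

\begin{proof}
If $j=1$ put $\varphi=\rho_1$. If $j=0$ put $\varphi=f(|v|^2)/4$, where $f(s)=s$ on an interval $[0,R]$ containing $|v|^2(A)$, $(sf')'>0$, and $f(s)=O(s^{1/4})$ at infinity. The Levi form of $f(|v|^2)$ has eigenvalues $f'>0$ and $(sf')'>0$. So in both cases $\varphi$ is a potential equal to $\rho_j$ on $A$.

Let $\chi$ be a smooth invariant function equal to $0$ on $A$ and to $1$ outside a compact set. For $0<\kappa<1$ put $\varphi_\kappa=\varphi+\kappa\chi(\psi-\varphi)$. Outside that compact set,
\[
\omega_Y+dd^c\varphi_\kappa=(1-\kappa)\omega_\varphi+\kappa(\omega_Y+dd^c\psi)>0 .
\]
On the compact set the form is positive for small $\kappa$. Fix such a $\kappa$.

We claim that each set $\{\varphi_\kappa-\rho_{1-j}\ge-B\}$, $B\in\mathbb{R}$, is compact. We use Proposition \ref{pot}(3) and Lemma \ref{psi}. If $j=1$ then $\varphi_\kappa\le C(1+|v|)$, whereas $\rho_0$ is quadratic. If $j=0$ then $\varphi_\kappa\le C(1+|v|^{1/2})$, whereas $\rho_1$ grows at least linearly. Hence $|v|$ is bounded on the set, and so are $\varphi$ and $\rho_{1-j}$. It follows that $\psi$ is bounded below on the set, which therefore stays away from $\partial X$. This proves the claim.

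Choose $B$ with $\rho_{1-j}-B<\varphi_\kappa-1$ on $A$. Let $\widetilde{\max}$ be a regularized maximum \cite[Lemma I.5.18]{Dem}. It is smooth, convex and nondecreasing in each argument, it commutes with adding a constant to both arguments, and it equals the maximum when the arguments differ by at least $1$. The regularized maximum of two potentials is a potential, so $\widetilde{\max}(\varphi_\kappa,\rho_{1-j}-B)$ has the required properties.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Let $p\colon X\to[0,\infty)$ be smooth, invariant and proper, and read the index of $\rho_n$ modulo $2$. We construct potentials $\varphi_n$ and numbers $R_n$, with $R_{n+1}\ge R_n+2$, such that
\begin{enumerate}
\item $\varphi_n-\rho_n$ is constant on $\{p\ge R_n\}$;
\item $\varphi_{n+1}=\varphi_n$ on $\{p\le R_n+1\}$.
\end{enumerate}
Start with $\varphi_0=\rho_0$ and $R_0=0$. Given $\varphi_n$, Lemma \ref{glue} yields a potential $\varphi$ equal to $\rho_n$ on $\{p\le R_n+1\}$, and to $\rho_{n+1}$ plus a constant on some set $\{p\ge R_{n+1}\}$. After adding a constant, $\varphi$ agrees with $\varphi_n$ on the shell $\Sigma_n=\{R_n\le p\le R_n+1\}$. Define $\varphi_{n+1}$ as $\varphi_n$ on $\{p\le R_n+1\}$ and as $\varphi$ on $\{p\ge R_n\}$.

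The sequence $\varphi_n$ is eventually stationary on each compact set. Its limit $\varphi_\infty$ is a potential, and $\varphi_\infty-\rho_n$ is constant on $\Sigma_n$.

Fix $j\in\{0,1\}$ and put $u=\varphi_\infty-\rho_j$. The functions $\rho_j+su$, $0\le s\le1$, are potentials. Denote their forms by $\omega^s$ and their moment maps by $\mu^s$. Define the invariant vector field $V_s$ by $\omega^s(V_s,\cdot)=-d^cu$. It vanishes on $\{R_n<p<R_n+1\}$ for every $n\equiv j \pmod 2$. No trajectory can cross these shells, so every trajectory stays in a compact set, in both directions of time.

Thus $V_s$ integrates to equivariant diffeomorphisms $f_s$ of $X$, $0\le s\le1$, and $f_s^*\omega^s=\omega^0$ by Cartan's formula. Moreover,
\[
\frac{d}{ds}f_s^*\langle\mu^s,\xi\rangle=f_s^*\bigl(-d^cu(\widetilde\xi)+\omega^s(\widetilde\xi,V_s)\bigr)=0 .
\]
So $\Psi_j=f_1$ is an isomorphism of Hamiltonian $K$-manifolds from $(X,\omega_{\rho_j},\mu_{\rho_j})$ onto $(X,\omega_{\varphi_\infty},\mu_{\varphi_\infty})$. By Propositions \ref{biholo} and \ref{pot}, the map $\iota=\Psi_0^{-1}\circ\Psi_1\circ F$ has the three stated properties. \qed

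\medskip

An immediate consequence is the following extension to all orbits of the equality of moment polyhedra for holomorphic orbits (Nasrin and Paradan, see \cite{Del}) and of the equality of measures in \cite{Ve2}.

\begin{corollary}
The projection $\OO\to\fk$ and the map $(y,b+ic)\mapsto y+[b,c]$ on $X$ have the same image and isomorphic symplectic quotients. They push the Liouville measures forward to the same measure on $\fk$.
\end{corollary}

\section{Fibration over the flag $\mathbb{F}_H$}

The diffeomorphism of \cite{GGS} also respects the projections onto $\mathbb{F}_H$. We now give a version of Theorem \ref{main} with this property. It relies on two observations about the proof.

First, the Cartan--Killing form may be multiplied by a positive constant on each simple ideal, since orbits, solutions and models split as products over these ideals.

Second, $\iota$ can be made equivariant for any compact group of automorphisms of $\fg$ which contains $K$ and preserves $\theta$, $\langle\cdot,\cdot\rangle$ and $\OO$. Indeed, by Lemma \ref{convex}(1) such an automorphism takes the solution of $x$ to the solution of the image of $x$. It therefore preserves $Y$, commutes with $F$ and fixes $\rho_1$. All choices in Section \ref{secflat} can then be made invariant under the larger group.

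Let $Z_H$ and $K_H$ be the centralizers of $H$ in $G$ and $K$, and $\fn_H^+\subset\fg$ the sum of the eigenspaces of $\ad H$ with positive eigenvalues. Let $\OO'$ be the orbit of $E+H+N$ under the identity component of $Z_H$, and $K'$ the open subgroup of $K_H$ preserving $\OO'$. The Lie algebra $\fz_H$ is reductive and $\theta$-stable, and $\OO'$ is the translate of an orbit in $[\fz_H,\fz_H]$ by a central element $\zeta$. Let $(X',\Omega')$ be the model (\ref{model}) of that orbit, and $\mu'$ its moment map plus $\zeta_\fk$.

\begin{theorem}\label{fibred}
The $2$-form
\[
\Omega'-d\langle\mu'+n,\,k^{-1}dk\rangle,\qquad k\in K,\ n\in\fn_H^+,
\]
on $K\times X'\times\fn_H^+$ descends to a symplectic form on $K\times_{K'}(X'\times\fn_H^+)$. There is a $K$-equivariant symplectomorphism from $\Ad(G)(E+H+N)$ onto this manifold which commutes with the projections onto $\mathbb{F}_H=K/K_H$.
\end{theorem}

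\begin{proof}
Put $x=E+H+N$ and $P=Z_H\exp\fn_H^+$. The centralizer of $x$ lies in $Z_H$, so $\OO$ fibres over $G/P=K/K_H$ with fibre $\Ad(P)x$. For $z\in\Ad(Z_H)x$ the eigenvalues of $\ad z$ on $\fn_H^+$ have positive real part, hence $\Ad(\exp\fn_H^+)z=z+\fn_H^+$. Since $K_H$ meets every component of $Z_H$, the map $(k,w)\mapsto\Ad(k)w$ identifies $K\times_{K'}(\OO'+\fn_H^+)$ with $\OO$.

Put $\vartheta=k^{-1}dk$ and $w=z+n$. The differential of this map is $\Ad(k)([\vartheta,w]+dw)$. So the pullback of $\omega$, on two vectors $(\vartheta_j,w_j)$, is
\[
\langle w,[\vartheta_1,\vartheta_2]\rangle+\langle\vartheta_1,w_2\rangle-\langle\vartheta_2,w_1\rangle+\omega(w_1,w_2).
\]
By the Maurer--Cartan equation the first three terms give $-d\langle w,\vartheta\rangle=-d\langle z_\fk+n,\vartheta\rangle$. The last term is the pullback of the KKS form of $\OO'$, because $\fn_H^+$ is an ideal of the Lie algebra of $P$ and is orthogonal to that algebra.

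By Theorem \ref{main} and the two observations above, there is a $K'$-equivariant symplectomorphism $\OO'\to X'$ taking $z_\fk$ to $\mu'$. Applying it in the factor $\OO'$ completes the proof.
\end{proof}

When $E=N=0$, the variety $X'$ is a point, $\mu'=0$ and $K'=K_H$. The model is then $K\times_{K_H}\fn_H^+=T^*\mathbb{F}_H$, with tautological form $\langle n,k^{-1}dk\rangle$, and Theorem \ref{fibred} becomes \cite[Theorem 2.1]{GGS}.

\end{document}
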